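# Negative Modes and an Action Gap for Large-Field Vacuum Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended scalar sectors often develop an instability at large field values, where the potential is nearly quartic. It was recently shown that the least-action bounce then follows a radial line in field space, with action $B_0=8\pi^2/(3|\lambda_{\rm eff}|)$. In this article we prove that radial bounces are the *only* solutions with the single negative mode required for vacuum decay. This holds for any number of scalars and any compact gauge group, and no spacetime symmetry is assumed. It follows from an inequality valid for general potentials, which also bounds the bending of the bounce by running couplings and masses. For scalar configurations in a quartic potential, we further prove that every nonradial bounce has action at least $B_0+16\pi^2/[9(\lambda_{\max}+5|\lambda_{\rm eff}|)]$, where $\lambda_{\max}$ is the largest quartic coupling along any direction. An exact nonradial solution shows that this gap is optimal to within a factor of six for every $\lambda_{\max}\ge0$.

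## I. Introduction

The measured Higgs and top masses suggest that the vacuum of the Standard Model (SM) is metastable. Extensions of the SM with more scalars have more directions in which an instability can appear, so the lifetime of the vacuum is a useful constraint on them.

The semiclassical decay rate is proportional to $e^{-B}$, where $B$ is the Euclidean action of a bounce [1]. To describe a decay, the bounce must have exactly one negative mode [2]. In the SM the instability lies far above the electroweak scale. The potential there is close to $\lambda\phi^4/4$ with $\lambda<0$, and the bounce is the Fubini instanton, with $B=8\pi^2/(3|\lambda|)$ [3,4].

Busoni, Goertz, Krishnan and Wielian [5] extended this result to a general quartic potential $V$ of $N$ scalars. A Fubini instanton can be placed along any unit vector $n$ at which $\lambda(n)=4V(n)$ is stationary and negative. Following them, we call these solutions *radial*. They showed that the least action among O(4)-symmetric scalar solutions is

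$$B_0=\frac{8\pi^2}{3|\lambda_{\rm eff}|},\qquad \lambda_{\rm eff}=\min_{|n|=1}\lambda(n),\tag{1}$$

and concluded that other bounces are exponentially suppressed. Straight bounces had been used earlier for a two-Higgs-doublet model by Oda, Shoji and Takahashi, who summed the one-loop rate over the minima of $\lambda(n)$ [6]. Related results are the extremals of vector Sobolev inequalities [7] and the action bounds of Ref. [8].

Identifying the least action leaves three questions open. Can a nonradial solution be a further decay channel? How large is its suppression, given that $B\ge B_0$ places no lower bound on $B-B_0$? And does the bounce stay straight once the couplings run?

The known symmetry theorems do not answer these questions. Those of Refs. [9,10] concern the least-action solution of a scalar theory. Avraham, Blum, Rosner and Smith [11] recently constructed solutions that break O(4), and pointed out that no O(4)-dominance theorem was available with gauge fields. Chen, Dai and Xiao [12] gave a no-go theorem for nonspherical bounces with one negative mode. Spherical symmetry in spacetime, however, does not fix the path in field space.

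In this article we address all three questions. We prove an inequality that bounds the departure of any bounce with one negative mode from a radial one, in terms of the second logarithmic derivative of the running quartic coupling. For a quartic potential, every such bounce is therefore exactly radial. We then prove an explicit gap between $B_0$ and the action of every nonradial scalar solution.

Section II treats the negative modes, and Section III proves the gap. Section IV lists the decay channels of biquadratic theories. Section V gives an example that limits how far the gap can be improved.

## II. Negative Modes of Multi-Scalar Bounces

### A. Setup and Conventions

Let a compact gauge group, possibly trivial, act orthogonally on $\phi\in\mathbb R^N$. The Euclidean action is

$$S=\int d^4x\left[\tfrac14|F|^2+\tfrac12|D\phi|^2+V(\phi)\right],\tag{2}$$

with the gauge couplings absorbed in $|F|^2$. The potential is gauge invariant and of class $C^2$, and $V(0)=0$. Any such potential can be written as

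$$V=\tfrac14\lambda(t,n)|\phi|^4,\qquad t=\ln\frac{|\phi|}{\mu},\qquad n=\frac{\phi}{|\phi|}.$$

A dot denotes $\partial_t$. With $\mathcal D=\phi\cdot\partial/\partial\phi$, we have

$$(\mathcal D-4)V=\tfrac14\dot\lambda|\phi|^4,\qquad(\mathcal D-4)^2V=\tfrac14\ddot\lambda|\phi|^4 .$$

By a *bounce* we mean any classical solution on $\mathbb R^4$ with $\phi\not\equiv0$, $\phi\in L^4$, $D\phi\in L^2$, $F\in L^2$ and $V,\mathcal DV,\mathcal D^2V\in L^1$. For a quartic potential the last condition is automatic. The *number of negative modes* is the largest dimension of a space of compactly supported variations on which $\delta^2S$ is negative definite.

We integrate by parts using a cutoff $\chi_L(x)=\chi(|x|/L)$, where $\chi$ decreases smoothly from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. Hölder's inequality gives

$$\int|\partial\chi_L|^2|\phi|^2\le C\,\|\phi\|^2_{L^4(|x|>L)}\to0\qquad(L\to\infty),\tag{3}$$

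so the cutoff leaves no boundary terms.

Every bounce obeys the virial identities

$$K:=\int|D\phi|^2=-\int\mathcal DV=-4\int V .\tag{4}$$

The first follows by multiplying $D^2\phi=\nabla V$ by $\chi_L\phi$. For the second, note that the stress tensor is conserved and integrable, and has trace $-|D\phi|^2-4V$. Testing its conservation against $\chi_Lx_\nu$ shows that the trace integrates to zero. The action of the bounce is thus

$$B=B_\phi+\tfrac14\int|F|^2,\qquad B_\phi=\tfrac14K .$$

We use the sharp Sobolev inequality [13]: if $f\in L^4(\mathbb R^4)$ and $\partial f\in L^2$, then

$$\mathcal S\Big(\int f^4\Big)^{1/2}\le\int|\partial f|^2,\qquad \mathcal S^2=\frac{32\pi^2}{3}.\tag{5}$$

Since $|\partial|\phi||\le|D\phi|$, it also holds for a gauged multiplet.

Finally, for a center $x_0$ and a radius $R$, define

$$X=\frac{\big(2R(x-x_0),\;R^2-|x-x_0|^2\big)}{R^2+|x-x_0|^2}\in S^4,\qquad\Omega=\frac{2R}{R^2+|x-x_0|^2}.\tag{6}$$

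The map $X$ is the inverse stereographic projection, and the unit sphere has metric $\Omega^2dx^2$. These functions satisfy

$$\sum_{i=1}^5|\partial X_i|^2=4\Omega^2,\qquad-\partial^2\Omega=2\Omega^3,\qquad\int\Omega^4=\frac{8\pi^2}{3}.$$

Write $\phi=\Omega u$. An integration by parts gives, for any field with $\phi\in L^4$ and $D\phi\in L^2$,

$$K=\mathcal E+2\int\Omega^2|\phi|^2,\qquad \mathcal E:=\int\Omega^2|Du|^2 .\tag{7}$$

Here $\mathcal E$ is the gradient energy of $u$ on $S^4$. A radial bounce is

$$\phi=\sqrt{2/|\lambda(n)|}\;\Omega\,n,\tag{8}$$

for which $u$ is constant. Thus $\mathcal E$ measures the departure from a radial bounce, both in direction and in profile.

### B. A Bound on the Bending

**Theorem 1.** *If a bounce has at most one negative mode, then there are $x_0$ and $R$ such that*

$$\mathcal E\le\frac18\int d^4x\;\ddot\lambda\,|\phi|^4 .\tag{9}$$

The proof uses Hersch's device of balancing a measure on the sphere by a conformal map [14]. Conformal variations have also been used to study stable Yang–Mills and Ginzburg–Landau fields on spheres [15]. Here we vary only the amplitude of $\phi$, and we balance a density that may change sign.

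*Proof.* Consider the variation $\delta\phi=f\phi$, $\delta A=0$, with $f$ a real function of compact support. We have the two identities

$$|D(f\phi)|^2=|\partial f|^2|\phi|^2+D(f^2\phi)\cdot D\phi,\qquad \phi\cdot V''\phi=\mathcal D^2V-\mathcal DV .$$

Together with the field equation, they give the second variation

$$Q(f)=\int\left(|\partial f|^2|\phi|^2-\varrho f^2\right),\qquad\varrho=2\mathcal DV-\mathcal D^2V .\tag{10}$$

If $f$ is bounded and $\partial f\in L^4$, then $Q(\chi_Lf)\to Q(f)$ by (3). A two-dimensional space of such functions on which $Q$ is negative definite therefore gives two negative modes.

Set $\Theta=\int(\mathcal D-4)^2V$, so that (9) reads $\mathcal E\le\Theta/2$. By (4), $\Theta=\int\mathcal D^2V+4K$, and hence

$$\int\varrho=2K-\Theta .\tag{11}$$

If $\int\varrho\le0$, then $\mathcal E\le K\le\Theta/2$ for every $x_0$ and $R$, and we are done. Suppose then that $\int\varrho>0$.

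We first choose $x_0$ and $R$ so that

$$\int\varrho\,X_i=0,\qquad i=1,\dots,5.\tag{12}$$

For $c$ in the open unit ball of $\mathbb R^5$, the map

$$\Phi_c(Y)=c+(1-|c|^2)\frac{Y+c}{|Y+c|^2}$$

is a conformal bijection of $S^4$. As $c\to c_0\in S^4$, it tends to $c_0$ at every $Y\ne-c_0$. Let $X^0$ be the map (6) with $x_0=0$ and $R=1$. By dominated convergence,

$$c\;\longmapsto\;\frac{\int\varrho\,\Phi_c(X^0)}{\int\varrho}$$

extends continuously to the closed ball and equals the identity on its boundary. By Brouwer's theorem it vanishes at some interior point $c$.

After an orthogonal transformation of $\mathbb R^5$, the map $\Phi_c\circ X^0$ sends infinity to the south pole. A Möbius map that fixes infinity is a similarity. Up to a further orthogonal transformation, $\Phi_c\circ X^0$ therefore has the form (6). This proves (12).

Now $Q(1)=-\int\varrho<0$. By (12), the constant function is $Q$-orthogonal to each $X_i$. If some $Q(X_i)$ were negative, there would be two negative modes. Using $\sum_iX_i^2=1$, (7) and (11), we conclude that

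$$0\le\sum_{i=1}^5Q(X_i)=4\int\Omega^2|\phi|^2-\int\varrho=2(K-\mathcal E)-(2K-\Theta)=\Theta-2\mathcal E .\qquad\square$$

### C. Quartic Potentials

In the large-field limit of Ref. [5], $\lambda$ depends only on $n$. Let $H$ be the Hessian of $\lambda(n)$ on the unit sphere of field space.

**Theorem 2.** *Let $V$ be homogeneous and quartic.*

*(i) Every bounce with at most one negative mode is gauge equivalent to one whose scalar field is (8), where $n$ is a stationary direction with $\lambda(n)<0$. The gauge field then takes values in the algebra that leaves $n$ invariant, and it solves the source-free Yang–Mills equations. The action is $8\pi^2/(3|\lambda(n)|)+\frac14\int|F|^2$.*

*(ii) The radial bounce (8) with $A=0$ has exactly one negative mode if $H\ge0$ at $n$. Otherwise it has at least two.*

*Proof.* (i) The right side of (9) vanishes, so $Du=0$. In the gauge $x\cdot A=0$ this implies $x\cdot\partial u=0$. Hence $u$ is constant and $A_\mu u=0$.

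The scalar equation becomes $\nabla V(u)=-2u$. So $n=u/|u|$ is stationary and $\lambda(n)|u|^2=-2$, which gives (8). Since $D_\mu\phi$ is parallel to $\phi$ and the generators are antisymmetric, the gauge current vanishes. The action follows from (4) and (7).

(ii) The matrix $V''(n)$ has eigenvalue $3\lambda$ along $n$, and it equals $\lambda+H/4$ on $n^\perp$. Write $\delta u=\sigma n+\xi$ with $\xi\perp n$. Using (7) and $\delta A\,u\perp n$, the full second variation is

$$\delta^2S=\int_{S^4}\left[|\nabla\sigma|^2-4\sigma^2+\tfrac12|\delta F|^2+|\nabla\xi+\delta A\,u|^2+\frac{\xi\cdot H\xi}{2|\lambda|}\right].$$

The eigenvalues in the $\sigma$ sector are $\ell(\ell+3)-4$ for $\ell=0,1,\dots$, so this sector has exactly one negative mode. The remaining terms are nonnegative if $H\ge0$. Otherwise a constant $\xi$, cut off with $\chi_L$, gives a second negative mode. $\square$

The only freedom left to the gauge field is thus a spectator in the unbroken group, such as a color instanton. All bounces with one negative mode and $F=0$ are O(4) symmetric and radial. This justifies, for general theories, the restriction to straight bounces made in Refs. [5,6].

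The count is sharp. Two decoupled fields, each carrying a Fubini instanton of a different size, form a nonradial bounce with exactly two negative modes.

### D. Running Couplings

We now return to a general $V$, such as a renormalization-group-improved potential used in the action (2). Let $\langle\cdot\rangle$ denote the spacetime average with weight $|\phi|^4$. The identities (4) say that

$$\langle\dot\lambda\rangle=0,\qquad K=-\langle\lambda\rangle\int|\phi|^4 .$$

In particular, $\langle\lambda\rangle<0$. Define

$$\epsilon=\frac{\langle\ddot\lambda\rangle}{8|\langle\lambda\rangle|}.$$

**Corollary.** *A bounce with at most one negative mode has $\epsilon\ge0$. If $\epsilon<1$, then*

$$\frac{8\pi^2}{3|\langle\lambda\rangle|}\le B_\phi\le\frac{8\pi^2}{3|\langle\lambda\rangle|}\,\frac1{(1-\epsilon)^2}.\tag{13}$$

*If $A=0$, there is also a constant vector $\bar u$ such that*

$$\int|\partial(\phi-\Omega\bar u)|^2\le\tfrac32\,\epsilon\int|\partial\phi|^2 .\tag{14}$$

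*Proof.* Theorem 1 reads $\mathcal E\le\epsilon K$, so $\epsilon\ge0$. Equation (7) and the Cauchy–Schwarz inequality give the first bound below, and (5) gives the second:

$$(1-\epsilon)K\le\mathcal S\Big(\int|\phi|^4\Big)^{1/2}\le K .$$

Inserting these in $B_\phi=K^2/\big(4|\langle\lambda\rangle|\int|\phi|^4\big)$ proves (13).

For (14), let $\bar u$ be the mean of $u$ on $S^4$. The first nonzero eigenvalue of the Laplacian is $4$, so $\int_{S^4}|u-\bar u|^2\le\mathcal E/4$. Applying (7) to $\phi-\Omega\bar u$ bounds the left side of (14) by $\frac32\mathcal E$. $\square$

The beta function $\dot\lambda$ does not appear in these bounds. Only its derivative does, and that derivative is of two-loop order. The straight-line approximation is therefore controlled even when the most unstable direction rotates with the scale.

Masses and cubic couplings are covered in the same way. For $V=V_2+V_3+V_4$, with $V_k$ of degree $k$, the identities (4) give $\int(2V_2+V_3)=0$. Then (9) becomes $\mathcal E\le\int V_2$.

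## III. Action Gap for Nonradial Bounces

Solutions with several negative modes are not decay channels in the sense of Ref. [2]. They may still enter the path integral at subleading exponential order [11], so we now bound their action. In this section $V$ is homogeneous and quartic, $A=0$, and

$$\lambda_{\max}=\max_{|n|=1}\lambda(n).$$

**Theorem 3.** *For any $N$, every bounce that is not of the form (8) satisfies*

$$B-B_0\ \ge\ \frac{16\pi^2}{9\,(\lambda_{\max}+5|\lambda_{\rm eff}|)} .\tag{15}$$

No assumption is made on the symmetry, the signs or the negative modes of the solution. The bound remains of the order of an inverse coupling, however many fields there are. For example, $\lambda_{\rm eff}=-0.06$ and $\lambda_{\max}=0.5$ give $B-B_0>21$.

### A. Normalization

Rescale the fields so that $\lambda_{\rm eff}=-1$, and take all integrals in this section with the measure $d^4x/\mathcal S^2$. The Sobolev inequality then reads $(\int f^4)^{1/2}\le\int|\partial f|^2$, and

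$$b:=B/B_0=\int|\partial\phi|^2 .$$

In terms of the original couplings, set $\kappa=(\lambda_{\max}-\lambda_{\rm eff})/|\lambda_{\rm eff}|$. The claim (15) becomes

$$s:=b-1\ \ge\ \frac{1}{\frac32\kappa+6}.\tag{16}$$

The quartic form $P(\phi)=|\phi|^4+4V(\phi)$ satisfies $0\le P\le\kappa|\phi|^4$. The field equation and the virial identity are

$$-\partial^2\phi=|\phi|^2\phi-\tfrac14\nabla P(\phi),\qquad \int|\phi|^4=b+\Pi,\qquad\Pi:=\int P(\phi)\ge0 .\tag{17}$$

Choose a unit vector $e$ that maximizes $\int(e\cdot\phi)^4$, and write $\phi=ae+z$ with $z\perp e$. Stationarity with respect to $e$ gives

$$\int a^3z=0 .\tag{18}$$

Define

$$p=\int|\partial a|^2,\qquad q=\int|\partial z|^2,\qquad\alpha^2=\int a^4,\qquad \zeta^2=\int|z|^4,\qquad y=\int a^2|z|^2,$$

with $\alpha>0$ and $\zeta\ge0$. Then $p+q=b$, $\alpha\le p$ and $\zeta\le q$. We also put $\delta=\sqrt{p^2-\alpha^2}$.

### B. Three Estimates

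The first estimate says that a bounce of low action has a large component along $e$:

$$\alpha\ge2-b .\tag{19}$$

*Proof.* Choose an orthonormal basis of field space in which $\int\partial\phi_i\cdot\partial\phi_j=k_i\delta_{ij}$. Then $\sum_ik_i=b$, and we may discard the components with $k_i=0$.

For $i\ne j$, put $f=\phi_i/\sqrt{k_i}$ and $g=\phi_j/\sqrt{k_j}$. The Sobolev inequality gives $\int(f\pm g)^4\le4$. Since $16f^2g^2\le(f+g)^4+(f-g)^4$, we obtain $\int\phi_i^2\phi_j^2\le\frac12k_ik_j$.

For the diagonal terms, $\int\phi_i^4\le\min(\alpha,k_i)^2\le\frac12k_i^2+\frac12\alpha k_i$. Summing over $i$ and $j$ gives

$$b\le\int|\phi|^4\le\tfrac12b^2+\tfrac12\alpha b .\qquad\square$$

The second estimate is an explicit spectral gap near a Sobolev extremal, in the spirit of Ref. [16]:

$$3y\le q\,(p+\delta).\tag{20}$$

*Proof.* Fix a component $z_j$, and let $q_j$ and $y_j$ be its contributions to $q$ and $y$. We may assume $y_j>0$.

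By (18), the functions $a^2/\alpha$ and $az_j/\sqrt{y_j}$ are orthonormal in $L^2$. For real $r$, the components of $(a\pm rz_j)^2$ along them are

$$\alpha+r^2y_j/\alpha\qquad\text{and}\qquad\pm2r\sqrt{y_j}+r^2c_j,$$

where $c_j=\int az_j^3/\sqrt{y_j}$. Reverse the second component for the lower sign and use the triangle inequality. This shows that the average of the two norms $\|(a\pm rz_j)^2\|_{2}$ is at least

$$\left[(\alpha+r^2y_j/\alpha)^2+4r^2y_j\right]^{1/2}\ge\left(\alpha^2+6r^2y_j\right)^{1/2}.$$

By the Sobolev inequality, the same average is at most $p+r^2q_j$. Hence

$$6y_j\le\frac{\delta^2}{r^2}+2pq_j+r^2q_j^2 .$$

Taking the infimum over $r$ and summing over $j$ proves (20). $\square$

The third estimate limits the transverse force that a nonnegative quartic form can exert:

$$Y:=q-y-\zeta^2\ \le\ \left[\frac{\kappa\,\Pi}{2}\Big(\zeta^2+\frac{3y^2}{\alpha^2}\Big)\right]^{1/2}.\tag{21}$$

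*Proof.* We may assume $Y>0$. Testing the field equation (17) with $z$ gives $\int z\cdot\nabla P(\phi)=-4Y$.

Take two points $x$ and $x'$, and let a prime denote evaluation at $x'$. Define

$$d=\tfrac12(a'\phi-a\phi')=\tfrac12(a'z-az'),\qquad W(r)=\iint P\big(\tfrac12(a'\phi+a\phi')+r\,d\big).$$

Then $W$ is a nonnegative polynomial of degree at most four. Exchanging $x$ and $x'$ shows that it is even in $r$.

At $r=1$ the argument of $P$ is $a'\phi$. Homogeneity and (18) give

$$W(1)=\alpha^2\Pi,\qquad \frac{dW}{dr}(1)=\iint a'^3\,d\cdot\nabla P(\phi)=-2\alpha^2Y .$$

It follows that

$$W(r)=\alpha^2\Pi-\alpha^2Y\,(r^2-1)+W_4\,(r^2-1)^2,\qquad W_4=\iint P(d).$$

Nonnegativity for all $r^2\ge1$ requires $\alpha^2Y^2\le4W_4\Pi$.

It remains to bound $W_4\le\kappa\iint|d|^4$. In the expansion of $|d|^4$, the terms linear in $z\cdot z'$ integrate to zero by (18). Therefore

$$16\iint|d|^4=2\alpha^2\zeta^2+2y^2+4\iint a^2a'^2(z\cdot z')^2\le2\alpha^2\zeta^2+6y^2 .$$

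Combining the last three inequalities proves (21). $\square$

### C. Proof of the Gap

Suppose that (16) fails, so that in particular $s<1/6$. We show that the bounce is radial.

First suppose $q=0$, so that $\phi=ae$. The field equation makes $e$ a stationary direction, and (4) gives $\lambda(e)<0$. Thus $-\partial^2a=|\lambda(e)|a^3$ with $|\lambda(e)|\le1$.

If $a$ changed sign, we could test this equation with its positive and negative parts. By the Sobolev inequality each part would contribute at least $1$ to $b$, contradicting $b<7/6$. So $a$ has one sign. Every positive solution of $-\partial^2f=f^3$ on $\mathbb R^4$ equals $\sqrt2\,\Omega$ for some $x_0$ and $R$ [17]. The bounce is therefore radial.

It remains to exclude $q>0$. Insert (20) and $\zeta\le q$ in $b+\Pi=\alpha^2+2y+\zeta^2$. This gives

$$\Pi+\delta^2+\tfrac23\,q\,(2p-\delta)\le s(1+s).$$

All terms on the left are nonnegative, so $s\ge0$ and $\delta<\sqrt7/6<0.45$. By (19), $p\ge\alpha>5/6$. Hence $2p-\delta>6/5$, and

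$$\Pi+\tfrac45\,q\le s(1+s)-\delta^2 .\tag{22}$$

Define $\theta$ and $\eta$ by

$$p+\delta=\alpha(1+\theta),\qquad2\eta=s+2q+\delta .$$

Since $p-\alpha=\delta^2/(p+\alpha)$, we have

$$0\le\theta\le\tfrac65\,\delta+\tfrac{18}{25}\,\delta^2<2 .$$

Equation (22) gives $q<1/4$, so $0\le\eta<1$.

We now divide (21) by $q$ and use (20) and $\zeta\le q$. Its left side is at least

$$1-\tfrac13(p+\delta)-q=\tfrac23(1-\eta).$$

Its right side is at most $\big[\frac23\kappa\Pi\,(1+\theta/2+\theta^2/4)\big]^{1/2}$. Consequently,

$$\tfrac32\kappa\Pi\ \ge\ \frac{(1-\eta)^2}{1+\theta/2+\theta^2/4}\ \ge\ (1-\eta)^2\Big(1-\frac\theta2\Big)\ \ge\ 1-2\eta-\frac\theta2 .$$

Put $m=\max(\frac32\kappa,\frac52)$. Using (22) and then maximizing over $\delta$, we find

$$\begin{aligned}1&\le s+\tfrac32\kappa\Pi+2q+\tfrac85\delta+\tfrac9{25}\delta^2\\&\le s+m\,s(1+s)+\tfrac85\delta-\big(m-\tfrac9{25}\big)\delta^2\\&\le s+m\,s(1+s)+\frac{16}{25m-9}.\end{aligned}\tag{23}$$

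If $m=5/2$, then $s<1/6$ makes the last line smaller than $\frac{47}{72}+\frac{32}{107}<1$.

If $m>5/2$, the failure of (16) means $s<1/(m+6)$. The last line is then smaller than

$$1-\frac4{m+6}+\frac{16}{25m-9},$$

which is less than $1$ for all $m>11/7$.

Both cases contradict (23). This proves Theorem 3. $\square$

## IV. Decay Channels for Biquadratic Theories

For $V=\sum_{ij}\Lambda_{ij}\phi_i^2\phi_j^2$ with $\Lambda$ symmetric, Ref. [5] lists the radial bounces by their support $I=\{i:n_i\ne0\}$. With $w_i=n_i^2$, they are the solutions of

$$4(\Lambda w)_i=\lambda<0\quad(i\in I),\qquad\sum_iw_i=1 .$$

By Theorem 2, this list contains every scalar decay channel. The theorem also tells us which entries to keep. Let $\Lambda_I$ be the submatrix of $\Lambda$ on $I$.

*A radial bounce has exactly one negative mode if and only if $\Lambda_I$ has exactly one negative eigenvalue and $4(\Lambda w)_j\ge\lambda$ for every $j\notin I$.*

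*Proof.* The matrix $V''(n)-\lambda$ has eigenvalue $2\lambda<0$ along $n$, and it equals $H/4$ on $n^\perp$. So $H\ge0$ precisely when this matrix has one negative eigenvalue. Explicitly,

$$V''_{ij}-\lambda\delta_{ij}=\big[4(\Lambda w)_i-\lambda\big]\delta_{ij}+8\,n_i\Lambda_{ij}n_j .$$

The block on $I$ is congruent to $\Lambda_I$ and contains the negative direction $n$. The block outside $I$ is diagonal, with entries $4(\Lambda w)_j-\lambda$, and the two blocks do not mix. $\square$

As an illustration, take the two-scalar model of Ref. [5],

$$V=\tfrac14\lambda_1\phi_1^4+\tfrac14\lambda_2\phi_2^4+\tfrac12\lambda_3\,\phi_1^2\phi_2^2,\tag{24}$$

at their benchmark $(\lambda_1,\lambda_2,\lambda_3)=(-3.2,-2.4,-4)$. Both single-field bounces fail the test, since $\lambda_3<\lambda_1,\lambda_2$. The only channels are the mixed directions with $w=(2/3,1/3)$ and $\lambda=-52/15$. By Theorem 2, the nonradial bounce found numerically in Ref. [5] has at least two negative modes.

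## V. Two-Multiplet Example

### A. Model and Exact Solution

To test the gap, let $\phi_2$ in (24) be a vector of a global O(5) symmetry, and take

$$\lambda_1=-\lambda_0,\qquad\lambda_2=M\lambda_0,\qquad\lambda_3=-h\lambda_0,$$

with $\lambda_0>0$, $M\ge0$ and $h>3$. In terms of $v=|n_2|^2\in[0,1]$,

$$\lambda(n)=-\lambda_0\left[1+2(h-1)v-(M+2h-1)v^2\right].$$

Its extreme values are

$$\lambda_{\rm eff}=-\lambda_0\,\frac{M+h^2}{M+2h-1},\qquad\lambda_{\max}=M\lambda_0 .$$

The $X_i$ are the first spherical harmonics on $S^4$, so $-\partial^2(\Omega X_i)=6\Omega^3X_i$. The hedgehog ansatz $\phi_1=c_1\Omega$, $\phi_2=c_2\Omega X$ reduces the field equations to

$$\lambda_0(c_1^2+hc_2^2)=2,\qquad\lambda_0(hc_1^2-Mc_2^2)=6 .$$

Their solution is

$$\lambda_0c_1^2=\frac{2M+6h}{M+h^2},\qquad\lambda_0c_2^2=\frac{2h-6}{M+h^2}.$$

This is an exact nonradial bounce. Its action is $B=\frac{2\pi^2}{3}(2c_1^2+6c_2^2)$, which gives

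$$B=\frac{8\pi^2}{3\lambda_0}\left[1-\frac{(h-3)^2}{M+h^2}\right],\qquad B-B_0=\frac{32\pi^2}{3\lambda_0}\,\frac{h-2}{M+h^2}.\tag{25}$$

### B. Results

The only nonminimal radial bounces of this model lie along $\pm\phi_1$ and have action $8\pi^2/(3\lambda_0)$. By (25), the hedgehog has a smaller action. The first saddle above the dominant one therefore need not be radial.

Moreover, $B/B_0\to1$ as $M\to\infty$. No positive gap can depend on $\lambda_{\rm eff}$ alone, so the appearance of $\lambda_{\max}$ in (15) is necessary.

For each $h$, varying $\lambda_0$ and $M$ realizes every pair $\lambda_{\rm eff}<0$, $\lambda_{\max}\ge0$. Hold such a pair fixed and let $h\to3$. In this limit $|\lambda_{\rm eff}|=\lambda_0(M+9)/(M+5)\le\frac95\lambda_0$, so

$$B-B_0\ \longrightarrow\ \frac{32\pi^2}{3(\lambda_{\max}+9\lambda_0)}\ \le\ 6\times\frac{16\pi^2}{9(\lambda_{\max}+5|\lambda_{\rm eff}|)} .\tag{26}$$

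For every $\lambda_{\max}\ge0$, the best possible gap thus lies between the bound (15) and six times that bound.

The same limiting action occurs with two real fields and O(4) symmetry, which is the setting of Ref. [5]. This follows from a bifurcation argument of the kind used for other critical systems in Ref. [18].

Fix $\lambda_0$ and $M$. Work on $S^4$ with $C^{2,1/2}$ functions of $X_5$ only, with $u_1$ even and $u_2$ odd. The linearization about $(u_1,u_2)=(\sqrt{2/\lambda_0},0)$ is

$$\mathrm{diag}\left(-\nabla^2-4,\;-\nabla^2+2-2h\right).$$

At $h=3$ its kernel is spanned by $(0,X_5)$, and its range has codimension one. Its $h$-derivative maps $(0,X_5)$ to $-2(0,X_5)$, which is not in the range.

These are the hypotheses of the Crandall–Rabinowitz theorem [19]. It gives a curve of solutions with $u_2=\tau X_5+o(\tau)$, along which $h\to3$ as $\tau\to0$. These bounces are O(4) symmetric and curved in field space, and their gap tends to the limit in (26).

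## VI. Conclusion

We have shown that, in a quartic potential, radial bounces are the only solutions with one negative mode, apart from spectator fields of the unbroken gauge group. The result of Ref. [5] identifies the dominant bounce, and Theorem 2 extends it to a classification of the decay channels. For general potentials, (9), (13) and (14) bound the departure from a radial bounce in terms of the derivative of the beta function. Equation (15) makes the suppression of nonradial scalar solutions quantitative, uniformly in the number of fields.

Our results concern the classical action (2) in flat space, so they do not include loop-induced derivative terms or gravity. The gap is proved only for an exactly quartic potential with vanishing gauge field. We have not found its sharp constant, which the example of Section V fixes to within a factor of six for $\lambda_{\max}\ge0$.
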